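\documentclass[10pt]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\WU}{\Sigma w_jU_j}
\newcommand{\poly}{L^{O(1)}}

\begin{document}

\title{Minimizing the Weighted Number of Tardy Jobs in Pseudo-Polynomial Time and Polynomial Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We consider the problem of minimizing the weighted number of tardy jobs on a single machine. Its known pseudo-polynomial algorithms, starting with that of Lawler and Moore from 1969, store tables of exponential size. We show that the problem can be solved deterministically in $O^*(TW)$ time and polynomial space, where $T$ is the largest due date and $W$ is the total weight. This matches the bound of Lokshtanov and Nederlof for Knapsack, the case of a single due date. The result follows from a general theorem that removes the tables from every dynamic program of polynomial degree built from unions, sumsets, and threshold tests on one coordinate. The theorem also covers the preemptive problem with release dates. We complement it by showing that two machines admit no such algorithm unless the Slice-wise Polynomial Space Conjecture fails.
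\end{abstract}

\section{Introduction}

This paper is about the memory needed to solve the $1||\WU$ problem exactly. An instance consists of jobs $J_1,\ldots,J_n$, where $J_j$ has a processing time $p_j$, a due date $d_j$ and a weight $w_j$. These are non-negative integers written in binary. The jobs are processed one after another on a single machine. A job is \emph{early} if it completes by its due date and \emph{tardy} otherwise, and we seek an order that minimizes the total weight of the tardy jobs. We write $T=\max_j d_j$ and $W=\sum_j w_j$, and assume $T,W\ge 1$.

With a common due date this is the Knapsack problem, and so it is NP-hard~\cite{Karp}. The dynamic programs of Lawler and Moore~\cite{LM} and of Sahni~\cite{Sahni} solve it in $O(nT)$ and $O(nW)$ time after sorting. Hermelin, Karhi, Pinedo and Shabtay~\cite{HKPS} studied the numbers $\nu_d,\nu_p,\nu_w$ of different due dates, processing times and weights, and proved fixed-parameter tractability for every pair of them. Heeger and Hermelin~\cite{HH} settled the remaining cases by proving W[1]-hardness for $\nu_p$ and for $\nu_w$. A separate line of work speeds up the Lawler--Moore algorithm in various regimes~\cite{BHKS,FW,HMS,JSW}.

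All of these pseudo-polynomial algorithms keep a table whose size is exponential in the number of bits of the input numbers. Our aim is to find out whether such a table is necessary. We first fix the terminology and review what is known about space, and then state our results.

\subsection{Basic concepts in simultaneous time and space}

An algorithm runs in \emph{pseudo-polynomial time} if its time is polynomial in the input length and the largest input number. It runs in \emph{polynomial space} if the number of bits it stores is polynomial in the input length alone. The notation $O^*(\cdot)$ hides factors polynomial in the input length. Either requirement is easy to meet separately for $1||\WU$. The difficulty is to meet both with one algorithm.

For many dynamic programs this is believed to be impossible. The \emph{Slice-wise Polynomial Space Conjecture} of Pilipczuk and Wrochna~\cite{PW}, in the formulation of~\cite{BGNS}, states that no XNLP-hard problem with parameter $k$ can be solved in $|x|^{f(k)}$ time and $f(k)|x|^{O(1)}$ space, for any computable $f$. We need only one consequence. The 3-Coloring problem is XNLP-hard when parameterized by pathwidth divided by the logarithm of the number of vertices~\cite{BGJJL}, and its usual encoding as a formula increases pathwidth by a constant factor. Hence the conjecture implies the following.
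\begin{quote}
$(\ast)$ No algorithm decides a 3-CNF formula $\psi$, given with a path decomposition of width $k$ of its primal graph, in $2^{O(k)}|\psi|^{O(1)}$ time and $|\psi|^{O(1)}$ space.
\end{quote}

\subsection{Space-efficient algorithms for Knapsack and scheduling}

The closest earlier work is that of Lokshtanov and Nederlof~\cite{LN}. They solved Subset Sum in $O^*(T)$ time and Knapsack in $O^*(TW)$ time, both in polynomial space. Their method applies to dynamic programs made of additions and convolutions. After a Fourier transform these operations act on each frequency separately, so only one frequency has to be stored at a time. The bounds for Subset Sum were later improved by Bringmann~\cite{Bri} and by Jin \emph{et al.}~\cite{JVW}. In scheduling, Hermelin and Shabtay~\cite{HS} note that integer programming gives polynomial-space algorithms for several makespan problems.

Due dates are an obstacle to the Fourier method. After each job, the Lawler--Moore algorithm deletes the part of its table that lies beyond the due date, and this truncation mixes all frequencies. One can avoid truncation by giving each due date its own coordinate, at a cost of $(nT)^{O(\nu_d)}W$ time. One can also recurse on the load after the middle job, in the manner of Savitch~\cite{Sav}, at a cost of $(nT)^{O(\log n)}$ time. To our knowledge, no polynomial-space algorithm with pseudo-polynomial running time was known when $\nu_d$ is unbounded.

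\subsection{Our contribution}

Our first result shows that arbitrarily many due dates cost only a polynomial factor over the Lokshtanov--Nederlof bound for a single one.

\begin{theorem}\label{thm:main}
The $1||\WU$ problem can be solved deterministically in $O^*(TW)$ time and polynomial space.
\end{theorem}

This is a case of a general theorem, which adds truncation to the operations that can be performed without a table.

\begin{definition}
A \emph{table program} with horizon $T$ and modulus $M$ is a sequence of gates $1,\ldots,s$. Each gate $g$ defines a table $A_g\subseteq\Z\times\Z_M$ in one of four ways, where $h,k<g$:
\begin{itemize}
\item \emph{constant:} $A_g=\{a_g\}$ for a given pair $a_g$;
\item \emph{union:} $A_g=A_h\cup A_k$;
\item \emph{sum:} $A_g=A_h+A_k=\{a+a':a\in A_h,\ a'\in A_k\}$;
\item \emph{cut:} $A_g=[A_h]_{\le d}=\{(t,w)\in A_h:t\le d\}$, or the analogous $[A_h]_{\ge d}$, for a given integer $d\in[-T,T]$.
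\end{itemize}
It is promised that $|t|\le T$ for every pair $(t,w)$ in every table. A constant has \emph{degree} $1$, a sum adds the degrees of its inputs, and a union or cut takes their maximum. The program is \emph{skew} if every sum gate has a constant gate as an input.
\end{definition}

The \emph{size} of a program is $L=s+\Delta+\lceil\log_2 TM\rceil$, where $\Delta$ is the largest degree of a gate. A skew program has $\Delta\le s+1$. The \emph{membership problem} asks whether a given pair $a\in[-T,T]\times\Z_M$ belongs to $A_s$.

\begin{theorem}\label{thm:general}
The membership problem can be solved in $\poly$ space and
\begin{enumerate}
\item[(i)] deterministic $TM\poly$ time, for skew programs;
\item[(ii)] randomized $TM\poly$ time with one-sided error, for all programs;
\item[(iii)] deterministic $(TM)^4\poly$ time, for all programs.
\end{enumerate}
\end{theorem}

Sums of two large tables arise when each job also has a release date $r_j$ and preemption is allowed. Lawler~\cite{Law} solved this problem in pseudo-polynomial time and space.

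\begin{theorem}\label{thm:release}
The $1|r_j,pmtn|\WU$ problem can be solved in polynomial space, in $O^*(TW)$ time with bounded error and in $O^*((TW)^4)$ time deterministically.
\end{theorem}

The Lawler--Moore algorithm extends to any fixed number of identical machines. Our last result shows that Theorem~\ref{thm:main} is unlikely to extend even to two.

\begin{theorem}\label{thm:two}
If $P2||\WU$ can be solved in pseudo-polynomial time and polynomial space, then $(\ast)$ is false, and so is the Slice-wise Polynomial Space Conjecture.
\end{theorem}

In particular, the restriction of cuts to one coordinate in Theorem~\ref{thm:general} is necessary under this conjecture.

\subsection{Roadmap and techniques}

As in~\cite{LN}, we work with the Fourier transforms of the tables. The new step is to replace each cut by multiplication with a rational function of $\exp(2\pi i t/N)$, where $N=O(T)$. A degree of $\poly$ suffices to tell $t=d$ from $t=d+1$. Each linear-fractional factor relates a frequency only to its neighbors. We can therefore sweep through the frequencies in order, carrying polynomially many numbers from one to the next.

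The power of rational functions to approximate a step goes back to Zolotarev and Newman~\cite{New}, and was used in complexity theory by Beigel \emph{et al.}~\cite{BRS}. Our factors are the notch filters of signal processing. A related low-rank structure in the Fourier domain underlies fast Toeplitz solvers~\cite{MRT}.

Section~\ref{sec:cuts} constructs the rational functions. Section~\ref{sec:skew} proves the first part of Theorem~\ref{thm:general} and deduces Theorem~\ref{thm:main}. The other two parts are proved in Sections~\ref{sec:rand} and~\ref{sec:det}. Sections~\ref{sec:release} and~\ref{sec:two} prove Theorems~\ref{thm:release} and~\ref{thm:two}. All bounds count bit operations, and we make no attempt to optimize the polynomial factors.

\section{Replacing cuts by rational functions}\label{sec:cuts}

In this section we prepare a table program for all three algorithms. A \emph{derivation} $D$ at gate $g$ is a tree obtained by starting at $g$ and recursively following one input of each union, both inputs of each sum, and the input of each cut. Its \emph{value} $(t(D),w(D))$ is the sum of the constants at its leaves. It is \emph{valid} if, at each of its cuts, the value of the subtree below satisfies the inequality of the cut. Thus $A_g$ is the set of values of the valid derivations at $g$.

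We begin with a normal form of Malod and Portier~\cite{MP}. The gates \emph{below} $g$ are those on which $g$ depends, including $g$ itself.

\begin{lemma}\label{lem:disjoint}
In $\poly$ time, a program can be turned into an equivalent one in which no gate is below both inputs of a sum gate. Skew programs remain skew.
\end{lemma}
\begin{proof}
Make a copy $(g,i)$ of $g$ for each $0\le i\le\Delta-\deg g$. If $g$ is a sum of $h$ and $k$, then $(g,i)$ has inputs $(h,i)$ and $(k,i+\deg h)$. The inputs of unions and cuts keep the index $i$. By induction, $(g,i)$ has table $A_g$, and all copies below it have indices in $[i,i+\deg g)$. These intervals are disjoint for the two inputs of a sum. Keep the copies below $(s,0)$.\qed
\end{proof}

We assume this form from now on. No gate then occurs twice in a derivation, so there are at most $2^s$ derivations at any gate. Moreover, a membership algorithm can also find a valid derivation of $a$. We go through the union gates and restrict each to one input for which $a$ stays in $A_s$. In the randomized case we repeat each test to reduce the error.

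Write $e(x)=\exp(2\pi i x)$ and let $N=12T$. For rationals $c$ and $\sigma\in[1/2,1)$, the \emph{notch} with center $c$ is the function
\[
f(t)=\frac{\sigma(1-u)}{1-\sigma^2u},\qquad\text{where } u=e\Bigl(\frac{c-t}{N}\Bigr).
\]
Since $|1-\sigma^2u|^2=(1-\sigma^2)^2+\sigma^2|1-u|^2$, we have
\begin{equation}\label{eq:notch}
|f(t)|^2=\frac{|1-u|^2}{|1-u|^2+\kappa^2}\le 1,\qquad\text{where }\kappa=\frac{1-\sigma^2}{\sigma}.
\end{equation}
Let $R=\poly$ be a positive integer, which each algorithm will choose for itself. Put $q=\lfloor\log_2 2T\rfloor+1$ and $K=56Rq$.

\begin{lemma}\label{lem:filter}
For each cut we can construct a product $F$ of $RqK$ notches, all with $1-\sigma\ge 1/(KN)$, such that the following holds for every integer $t\in[-T,T]$. If $t$ satisfies the cut then $|F(t)|^2\ge 1/2$, and otherwise $|F(t)|\le 2^{-R}$.
\end{lemma}
\begin{proof}
Consider a cut $t\le d$. For $t\ge d$, reflect the centers about $d$. For each $0\le j<q$ and $0\le\ell<K$, take $R$ copies of the notch with
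\[
c=d+2^j\Bigl(1+\frac{\ell}{K}\Bigr),\qquad \sigma=1-\theta,\qquad\theta=\frac{7\cdot 2^j}{KN}.
\]
As $2^j\le 2T$, we have $\theta\le 1/2$, and so $\kappa=\theta(2-\theta)/(1-\theta)$ lies in $[2\theta,3\theta]$. Also $|c-t|\le 6T=N/2$, which gives
\[
4|c-t|/N\le|1-u|\le 7|c-t|/N .
\]

If $t>d$, choose $j$ with $2^j\le t-d<2^{j+1}$. One of the centers for this $j$ is within $2^j/K$ of $t$. For it we have $|1-u|\le\theta$, and hence $|f(t)|\le|1-u|/\kappa\le 1/2$. Its $R$ copies give $|F(t)|\le 2^{-R}$.

If $t\le d$, then every center has $|c-t|\ge 2^j$. By~(\ref{eq:notch}),
\[
|f(t)|^2\ge 1-\frac{\kappa^2}{|1-u|^2}\ge 1-\Bigl(\frac{21}{4K}\Bigr)^2\ge 1-\frac{28}{K^2}.
\]
Multiplying over all notches gives $|F(t)|^2\ge 1-28Rq/K=1/2$.\qed
\end{proof}

Replace every cut gate by a chain of \emph{notch nodes}, one for each factor of its $F$, and identify the gate with the last node of the chain. The result has $m=\poly$ nodes, numbered so that inputs come first. The \emph{gain} $\varphi(D)$ of a derivation is the product, over its notch nodes, of $f(t(D'))$, where $D'$ is the subtree below the node. We always have $|\varphi(D)|\le 1$. For a derivation at an original gate,
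\begin{equation}\label{eq:gain}
|\varphi(D)|^2\ge 2^{-s}\ \text{ if $D$ is valid},\qquad |\varphi(D)|\le 2^{-R}\ \text{ if $D$ is invalid}.
\end{equation}
For the second bound, consider a lowest violated cut. The subtree below it is valid, so its first coordinate is in $[-T,T]$ and Lemma~\ref{lem:filter} applies.

\section{A deterministic algorithm for skew programs}\label{sec:skew}

We now prove the first part of Theorem~\ref{thm:general}. We express membership through a banded linear system, and then solve the system without storing it.

Let $a=(t,w)$ be the query. Append the cuts $\le t$ and $\ge t$ to the program, so that only the second coordinate remains to be tested. Set $R=s+2$, and let $\Gamma$ be the sum of $|\varphi(D)|^2$ over all derivations at the last gate with $w(D)=w$. By~(\ref{eq:gain}), $\Gamma\ge 2^{-s}$ if $a\in A_s$, and $\Gamma\le 2^{s-2R}=2^{-s-4}$ otherwise. It suffices to compute $\Gamma$ within $2^{-s-2}$.

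For $b\in\Z_M$, a node $v$ and a position $\tau\in\Z_N$, define
\[
y^b_v(\tau)=\sum_{D\text{ at }v}|\varphi(D)|^2\,e\Bigl(\frac{t(D)\tau}{N}+\frac{w(D)b}{M}\Bigr).
\]
Then
\begin{equation}\label{eq:gamma}
\Gamma=\frac1M\sum_{b\in\Z_M}e(-wb/M)\,y^b_m(0).
\end{equation}
Fix $b$ and drop it from the notation. At a constant node, $y_v(\tau)$ is a known number of modulus one. At a union, $y_v(\tau)=y_h(\tau)+y_k(\tau)$. At a sum, $y_v(\tau)=y_h(\tau)y_k(\tau)$, which is a linear equation because one factor is known.

For a notch node $v$ with input $h$, let $\gamma=e(c/N)$ and define the operator
\[
(\nabla x)(\tau)=2x(\tau)-\gamma x(\tau-1)-\bar\gamma x(\tau+1).
\]
It multiplies the function $\tau\mapsto e(t'\tau/N)$ by $|1-e((c-t')/N)|^2$. So it is Hermitian with eigenvalues in $[0,4]$, and~(\ref{eq:notch}) gives
\[
(\nabla+\kappa^2)\,y_v=\nabla y_h .
\]

Together these equations form a system $By=z$ in $mN$ unknowns. An equation at position $\tau$ involves only the positions $\tau-1,\tau,\tau+1$ modulo $N$. We call such a system \emph{cyclically banded}.

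When grouped by nodes, $B$ is block triangular. Each diagonal block has spectral norm at most $7$, and its inverse has norm at most $(KN)^2$. The norms of the other blocks in a block row sum to at most $4$. Forward substitution gives $\|B^{-1}\|\le m(5K^2N^2)^m$. Hence $\|B\|$, $\|B^{-1}\|$ and $\|z\|$ are all at most $2^\beta$ for some integer $\beta=\poly$, and we take $\beta\ge s+3$. The next lemma uses standard frontal elimination and backward error analysis.

\begin{lemma}\label{lem:band}
The value $y_m(0)$ can be computed within $2^{-\beta}$ in $N\poly$ time and $\poly$ space.
\end{lemma}
\begin{proof}
Pass to the system $Gy=z'$ with $G=B^*B$ and $z'=B^*z$. The matrix $G$ is Hermitian with eigenvalues in $[2^{-2\beta},2^{2\beta}]$, and it couples only positions at cyclic distance at most two. Any entry of $G$ or $z'$ can be computed to $\poly$ bits in $\poly$ time.

Apply Gaussian elimination, with diagonal pivots, to the unknowns at positions $1,2,\ldots,N-1$ in this order. Discard each row and column once it is eliminated. While position $\tau$ is being eliminated, all surviving entries that have been modified lie in the rows and columns of the positions $\tau,\tau+1,\tau+2,N-1,0$. We store these $O(m^2)$ entries and generate the others when they are first needed. After $Nm^{O(1)}$ arithmetic operations we are left with an $m\times m$ system for position $0$, which we solve exactly.

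We use fixed-point numbers. Round every initial entry and every updated entry with error at most $\varepsilon=2^{-5\beta-3}/(mN+1)^2$, keeping the matrix Hermitian and leaving zeros unchanged. An entry outside the eliminated rows and columns has so far influenced no other entry. Changing it therefore has the same effect as making the same additive change in the original system. So at every step we hold the exact reduced system of some system $(G+E)\tilde y=z'+z''$. Each entry is rounded at most $mN+1$ times, so $\|E\|,\|z''\|\le 2^{-5\beta-3}$.

The eigenvalues of $G+E$ lie in $[2^{-2\beta-1},2^{2\beta+1}]$, and hence so do those of its Schur complements. Thus all pivots are positive and all stored matrix entries are at most $2^{2\beta+1}$ in modulus. Since $\|y\|\le 2^{2\beta}$,
\[
\|\tilde y-y\|\le 2^{2\beta+1}\bigl(\|z''\|+\|E\|\,\|y\|\bigr)\le 2^{-\beta}.
\]
The reduced right-hand side is the Schur complement times a subvector of $\tilde y$, so its norm is $2^{O(\beta)}$. All stored numbers therefore have $\poly$ bits.\qed
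\end{proof}

We apply the lemma for one $b$ after another and accumulate~(\ref{eq:gamma}). This takes $TM\poly$ time and $\poly$ space, which proves Theorem~\ref{thm:general}(i).

We next deduce Theorem~\ref{thm:main}. Discard the jobs with $p_j>d_j$, and index the others by the earliest due date (EDD) rule. Jobs that can be early together are early in EDD order. So the recurrence
\[
A_0=\{(0,0)\},\qquad A_j=A_{j-1}\cup\bigl[A_{j-1}+\{(p_j,w_j)\}\bigr]_{\le d_j}
\]
is a skew program, and $A_n$ lists the total processing time and weight of every feasible set of early jobs.

For any $r$ there are $O(\log(r+2))$ integers whose subset sums are exactly $0,\ldots,r$. Hence $O(\log 2TW)$ skew steps of the form $A\mapsto A\cup(A+\{a\})$ add the box $\{0,\ldots,T\}\times\{-W,\ldots,0\}$ to $A_n$. With $M=2W+1$ and $0\le w_0\le W$, the result contains $(T,w_0)$ if and only if some feasible set has weight at least $w_0$. The horizon is $O(T)$. Binary search on $w_0$ finds the optimum, and a derivation gives the early jobs. This completes the proof of Theorem~\ref{thm:main}.

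Some other classical problems need no second coordinate.

\begin{corollary}
In polynomial space, $1||\Sigma p_jU_j$ can be solved deterministically in $O^*(T)$ time, and $P2||L_{\max}$ in $O^*(\sum_jp_j)$ time.
\end{corollary}
\begin{proof}
Take $M=1$. In the first problem, the bound on the weight is one more cut. In the second, search for the least lateness $\lambda$, use EDD order on each machine, and record the load of the first machine:
\[
A_j=\bigl[A_{j-1}+\{(p_j,0)\}\bigr]_{\le d_j+\lambda}\ \cup\ \bigl[A_{j-1}\bigr]_{\ge p_1+\cdots+p_j-d_j-\lambda}.
\]
The thresholds can be clamped to $[-1,1+\sum_jp_j]$. In both problems we test that the last table is non-empty by adding an interval as above.\qed
\end{proof}

\section{A randomized algorithm for general programs}\label{sec:rand}

Next we prove the second part of Theorem~\ref{thm:general}. General sum gates make the equations of Section~\ref{sec:skew} non-linear. We therefore use $\varphi$ in place of $|\varphi|^2$, which gives recurrences that look in only one direction. The price is that gains are complex and may cancel. We prevent this by marking the derivations with variables.

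Give every constant gate and every union gate $g$ a variable $\xi_g$. Let $\xi^D$ be the product of the variables of the constants in $D$ and of the unions at which $D$ takes the second input. By Lemma~\ref{lem:disjoint} this monomial is multilinear. Two different derivations at the same gate make different choices at some union that they share, so their monomials differ. For a gate $g$ and a pair $a\in[-T,T]\times\Z_M$, define
\[
P_{g,a}(\xi)=\sum_{\substack{D\text{ valid at }g\\ \text{with value }a}}\varphi(D)\,\xi^D .
\]
If $a\notin A_g$, this polynomial is zero. Otherwise it has a coefficient of modulus at least $2^{-s}$, by~(\ref{eq:gain}). A \emph{point} is an assignment of complex numbers of modulus at most one to the variables. Put $\delta=2^{s+1-R}$.

\begin{lemma}\label{lem:eval}
Given $g$, $a$ and a point $\xi$ with rational coordinates of $\poly$ bits, we can compute $P_{g,a}(\xi)$ within $\delta$, deterministically, in $TM\poly$ time and $\poly$ space.
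\end{lemma}
\begin{proof}
Fix $b\in\Z_M$. For a node $v$ and $\tau\in\Z$, now let
\[
y_v(\tau)=\sum_{D\text{ at }v}\varphi(D)\,\xi^D\,e\Bigl(\frac{t(D)\tau}{N}+\frac{w(D)b}{M}\Bigr).
\]
Then $|y_v(\tau)|\le 2^s$. The value at a constant node can be computed directly. For the other nodes, with $\gamma=e(c/N)$ as before,
\begin{equation}\label{eq:rec}
y_v(\tau)=
\begin{cases}
y_h(\tau)+\xi_v\,y_k(\tau)&\text{at a union},\\
y_h(\tau)\,y_k(\tau)&\text{at a sum},\\
\sigma^2\gamma\,y_v(\tau-1)+\sigma\bigl(y_h(\tau)-\gamma\,y_h(\tau-1)\bigr)&\text{at a notch}.
\end{cases}
\end{equation}
The last line is the identity $(1-\sigma^2u)f=\sigma(1-u)$, applied to each derivation.

We do not know the initial values $y_v(0)$. We start from $\tilde y_v(0)=0$ instead, and show that the resulting error dies out. For $\tau=1,2,\ldots$ and $v=1,\ldots,m$, compute $\tilde y_v(\tau)$ by~(\ref{eq:rec}) with rounding error at most $\varepsilon$. Then clip its real and imaginary parts to $[-2^s,2^s]$. Clipping never increases the error $E_v(\tau)=|\tilde y_v(\tau)-y_v(\tau)|$, and it ensures $E_v(\tau)\le 3\cdot 2^s$. Only the values at $\tau$ and $\tau-1$ are stored. Set
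\[
C=4(KN+2^s),\qquad\varepsilon=2^{-R}C^{-m},\qquad H=KN\bigl\lceil\log_2(3\cdot 2^s/\varepsilon)\bigr\rceil .
\]

We claim that $E_v(\tau)\le\varepsilon C^v$ for all $\tau\ge vH$. Assume this for the earlier nodes, and write $E=\varepsilon C^{v-1}$. For $\tau\ge vH$, the error is at most $\varepsilon$ at a constant, $2E+\varepsilon$ at a union, and $3\cdot 2^sE+\varepsilon$ at a sum. Each of these is at most $CE$. At a notch, for all $\tau>(v-1)H$,
\[
E_v(\tau)\le\Bigl(1-\frac1{KN}\Bigr)E_v(\tau-1)+3E .
\]
For $\tau\ge vH$ this gives
\[
E_v(\tau)\le 3\cdot 2^s\exp\Bigl(-\frac{H}{KN}\Bigr)+3KNE\le\varepsilon+3KNE\le CE,
\]
which proves the claim. In particular, all errors are at most $2^{-R}$ from step $mH$ on.

Let $a=(t,w)$. We output the average of $e(-t\tau/N-wb/M)\,\tilde y_g(\tau)$ over $mH\le\tau<mH+N$ and $b\in\Z_M$, computed within $2^{-R}$. With $y_g$ in place of $\tilde y_g$, this average is the sum of $\varphi(D)\xi^D$ over the derivations at $g$ whose value equals $a$ in $\Z_N\times\Z_M$. As $N>2T$, the valid ones contribute exactly $P_{g,a}(\xi)$. The invalid ones contribute at most $2^{s-R}$ in modulus. So the total error is at most $2^{s-R}+2\cdot 2^{-R}\le\delta$.

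All stored numbers have $\poly$ bits, and each $b$ takes $mH+N=N\poly$ steps.\qed
\end{proof}

It remains to choose the point. We use a quantitative form of the Schwartz--Zippel argument.

\begin{lemma}\label{lem:random}
Choose each variable independently and uniformly from $\{1/Q,2/Q,\ldots,1\}$, where $Q=2s$. If $a\in A_s$, then $|P_{s,a}(\xi)|\ge(12s)^{-s}$ with probability at least $1/2$.
\end{lemma}
\begin{proof}
Substitute the variables one at a time. Suppose that the current polynomial has a coefficient of modulus at least $\eta$. After the next variable is set to $x$, some coefficient has the form $c_0+c_1x$ with $\max(|c_0|,|c_1|)\ge\eta$. If two grid values of $x$ gave $|c_0+c_1x|<\eta/(3Q)$, we would have $|c_1|<2\eta/3$ and then $|c_0|<\eta$, which is impossible. So, except with probability $1/Q$, a coefficient of modulus at least $\eta/(3Q)$ survives. We start from $\eta=2^{-s}$, and there are at most $s$ variables.\qed
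\end{proof}

Choose $R=O(s\log 2s)$ so that $\delta\le(12s)^{-s}/3$. Evaluate $P_{s,a}$ at a random point, and accept if the computed modulus exceeds $(12s)^{-s}/2$. A non-member is never accepted, and a member is accepted with probability at least $1/2$. This proves Theorem~\ref{thm:general}(ii).

\section{A deterministic algorithm for general programs}\label{sec:det}

For the third part of Theorem~\ref{thm:general}, we construct one point at which all non-zero polynomials $P_{g,a}$ are large. There are at most $Z=sNM$ of these polynomials. Each has degree at most $s$, and the moduli of its coefficients sum to at most $2^s$. So any point can be \emph{rounded} to a point with $\poly$ bits while changing each polynomial by at most $\delta$.

We combine two points by searching the segment between them, a familiar device in polynomial identity testing. In this section let $Q=sZ$ and $\mu=1/((s+1)Q^s)$.

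\begin{lemma}\label{lem:merge}
Given rounded points $\xi'$ and $\xi''$, we can find in $(TM)^3\poly$ time and $\poly$ space a rounded point $\xi$ such that every $P=P_{g,a}$ satisfies
\[
|P(\xi)|\ge\mu\max\bigl(|P(\xi')|,|P(\xi'')|\bigr)-5\delta .
\]
\end{lemma}
\begin{proof}
Consider the points $(1-\lambda)\xi'+\lambda\xi''$ for $\lambda=0,1/Q,\ldots,1$. Call such a point \emph{bad} for $P$ if $|P|$ is smaller there than $\mu$ times the maximum in the statement. On the segment, $P$ is a polynomial in $\lambda$ of degree at most $s$. The Lagrange basis polynomials of any $s+1$ grid values are bounded by $Q^s$ on $[0,1]$. So $s+1$ bad points would force $|P|$ to be strictly below that maximum at both endpoints. Hence each $P$ has at most $s$ bad points, and one of the $sZ+1$ points is bad for none.

Test the points one by one using Lemma~\ref{lem:eval}. Accept a point if, for every $P$, the computed values satisfy the required inequality with $2\delta$ in place of $5\delta$. A point that is bad for no $P$ is accepted. An accepted point satisfies the true inequality with $4\delta$, and with $5\delta$ after rounding. We make $O(QZ)$ evaluations.\qed
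\end{proof}

Let $\ell=\lceil\log_2NM\rceil$ and $\rho=\mu^\ell/4$. These numbers do not depend on $R$, so we can choose $R=\poly$ with $6\ell\delta\le\rho^{s^2}$.

Suppose we have up to $NM$ \emph{candidate} points, generated on demand. We round them and merge them along a binary tree of depth $\ell$. A depth-first traversal stores $O(\ell)$ points, and yields a point $\xi$ with
\begin{equation}\label{eq:tree}
|P(\xi)|\ge 4\rho\max_{\text{candidates }\xi'}|P(\xi')|-\rho^{s^2}\qquad\text{for all }P=P_{g,a}.
\end{equation}
Let $|g|$ denote the number of gates below $g$.

\begin{lemma}\label{lem:stages}
For each $i\le s$ we can find, in $(TM)^4\poly$ time and $\poly$ space, a point $\xi$ with $|P_{g,a}(\xi)|\ge\rho^{i|g|}$ for all $g\le i$ and $a\in A_g$.
\end{lemma}
\begin{proof}
Any point works for $i=0$. Let $\xi$ be the point for $i-1$. We list candidates such that, for each $g\le i$ and $a\in A_g$, some candidate has $|P_{g,a}|\ge\frac12\rho^{(i-1)|g|}$. There are four cases, according to the type of gate $i$.
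\begin{itemize}
\item \emph{Constant.} Take $\xi$ with $\xi_i=1$. Then $P_{i,a_i}=1$.
\item \emph{Cut.} Take $\xi$ itself. For $a=(t,w)\in A_i$ we have $P_{i,a}=F(t)P_{h,a}$ and $|F(t)|\ge 1/2$.
\item \emph{Union.} Take $\xi$ with $\xi_i=1$ and with $\xi_i=-1$. One of $|P_{h,a}\pm P_{k,a}|$ is at least $\max(|P_{h,a}|,|P_{k,a}|)$.
\item \emph{Sum.} For each character $\chi$ of $\Z_N\times\Z_M$, take the point obtained by multiplying $\xi_c$ by $\chi(a_c)$ for every constant gate $c$ below $h$. None of these gates is below $k$. So the value of $P_{i,a}$ at this point is
\[
\sum_{a'\in A_h,\ a-a'\in A_k}\chi(a')\,P_{h,a'}(\xi)\,P_{k,a-a'}(\xi).
\]
The pairs $a'$ are distinct in $\Z_N\times\Z_M$. By Parseval's identity, for some $\chi$ the modulus of this sum is at least that of its largest term. That is at least $\rho^{(i-1)(|h|+|k|)}$, and $|h|+|k|<|i|$.
\end{itemize}
In each case, one candidate also leaves the polynomials of all earlier gates unchanged. By~(\ref{eq:tree}), the merged point has
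\[
|P_{g,a}|\ge 2\rho^{1+(i-1)|g|}-\rho^{s^2}\ge\rho^{i|g|}.
\]
Over all stages we apply Lemma~\ref{lem:merge} at most $sNM$ times.\qed
\end{proof}

Evaluate $P_{s,a}$ at the point for $i=s$, and accept if the computed modulus exceeds $\rho^{s^2}/2$. This completes the proof of Theorem~\ref{thm:general}.

\section{An algorithm for release dates and preemption}\label{sec:release}

We prove Theorem~\ref{thm:release} by writing a table program for $1|r_j,pmtn|\WU$. Like Lawler~\cite{Law}, we add the jobs in EDD order and fit each new job into the gaps left by the earlier ones. We may assume $p_j\ge 1$ and $r_j+p_j\le d_j$, since any other job is trivially early or tardy.

Let $\mathcal R$ consist of all release dates and $T$. For $a<b$ in $\mathcal R$, let $X_k(a,b)$ be the set of pairs $(x,w(S))$ with the following properties:
\begin{itemize}
\item $x\in\{0,\ldots,T\}$, and $S\subseteq\{J_1,\ldots,J_k\}$ consists of jobs released in $[a,b)$;
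\item all jobs of $S$ can be early in a schedule that uses only the interval $[a,a+x]$.
\end{itemize}
Let $I=\{0,\ldots,T\}\times\{0\}$. Then $X_0(a,b)=I$, and $X_k(a,b)=X_{k-1}(a,b)$ if $r_k\notin[a,b)$. For the remaining case we use the following tables, where $r$ and $r'$ range over $\mathcal R$ and $G_k(a,a)=\{(0,0)\}$:
\begin{align*}
Y_k(r,r')&=\bigl[X_{k-1}(r,r')\bigr]_{\ge r_k-r},\\
G_k(a,r')&=\bigcup_{a\le r<r'}\Bigl(G_k(a,r)+\bigl[Y_k(r,r')\bigr]_{\le r'-r}\Bigr),\\
E_k(a,b)&=\bigcup_{a\le r<b}\Bigl(\bigl[G_k(a,r)+\{(p_k,w_k)\}+I\bigr]_{\ge r-a}+Y_k(r,b)\Bigr).
\end{align*}

\begin{lemma}\label{lem:release}
If $a\le r_k<b$, then
\[
X_k(a,b)=X_{k-1}(a,b)\cup\Bigl[\bigl[E_k(a,b)\bigr]_{\le d_k-a}+I\Bigr]_{\le T}.
\]
\end{lemma}
\begin{proof}
Unrolling the definitions, an element of $[E_k(a,b)]_{\le d_k-a}$ is specified by:
\begin{itemize}
\item dates $a=u_0<\cdots<u_{q+1}=b$ in $\mathcal R$;
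\item integers $v_i\ge\max(u_i,r_k)$ for $0\le i\le q$, with $v_i\le u_{i+1}$ for $i<q$;
\item sets $S_i\subseteq\{J_1,\ldots,J_{k-1}\}$, released in $[u_i,u_{i+1})$, that can be scheduled early within $[u_i,v_i]$;
\item an integer $p\ge p_k$ such that $C=a+p+\sum_i(v_i-u_i)$ satisfies $v_q\le C\le d_k$.
\end{itemize}
The element is $(C-a,\,w_k+\sum_iw(S_i))$. Given such data, the intervals $[u_i,v_i]$ leave exactly $p$ free time units in $[a,C]$, all of them after $v_0\ge r_k$. So $J_k$ can also be scheduled early. This proves the inclusion from right to left.

Conversely, let $S$ contain $J_k$ and witness $(x,w(S))\in X_k(a,b)$. Schedule $S$ by always running the available job of smallest index. This rule meets all due dates~\cite{Horn} and never idles while work is available. It therefore finishes at a time $C\le\min(a+x,d_k)$.

Consider the maximal intervals in which the machine works on $S\setminus\{J_k\}$. Let $[u_1,v_1),\ldots,[u_q,v_q)$ be those that start strictly after $r_k$. Each starts at a release date. Let $u_0=a$, and let $v_0$ be the first time from $r_k$ on at which the machine is not working on $S\setminus\{J_k\}$. The jobs of $S\setminus\{J_k\}$ released in $[u_i,u_{i+1})$ are processed within $[u_i,v_i]$, while $J_k$ is processed outside all these intervals. Hence $p=C-a-\sum_i(v_i-u_i)$ is at least $p_k$, and we have data of the above form. Adding $I$ raises $C-a$ to $x$.\qed
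\end{proof}

The table $I$ has a program of degree $\iota=O(\log 2T)$. The whole program has $O(n^4+\log T)$ gates and horizon $O(T)$. The quantity $|\mathcal R\cap[a,b)|$ is additive over consecutive intervals, so induction on $k$ gives
\[
\deg X_k(a,b)\le(2\iota+2)(k+1)\,|\mathcal R\cap[a,b)|.
\]
The program thus has polynomial size. We extract the best weight from $X_n(\min\mathcal R,T)$ as in Section~\ref{sec:skew}, using part (ii) or part (iii) of Theorem~\ref{thm:general}. This proves Theorem~\ref{thm:release}.

\section{A lower bound for two machines}\label{sec:two}

We prove Theorem~\ref{thm:two} through an intermediate problem, \emph{Chained Subset Sum}. Its input is an integer $\mathrm{out}_0$ and a sequence of layers of items, where item $i$ is a pair $(\alpha_i,\beta_i)$ of non-negative integers. Given a selection of items, let $\mathrm{in}_\ell$ and $\mathrm{out}_\ell$ be the sums of $\alpha_i$ and of $\beta_i$ over the selected items of layer $\ell$. A solution is a selection with $\mathrm{in}_\ell=\mathrm{out}_{\ell-1}$ for all $\ell\ge 1$.

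\begin{lemma}\label{lem:chain}
Satisfiability of a 3-CNF formula, given with a path decomposition with bags of size at most $k$, reduces in polynomial time to Chained Subset Sum with numbers below $2^{k+1}$.
\end{lemma}
\begin{proof}
Sweep the decomposition, keeping the values of the current variables in a register with bit positions $0,\ldots,k-1$. A step either gives an arbitrary value to the free position taken by a new variable, or checks a clause. So each step is a relation between the old and new bit patterns on a set $V$ of at most three positions.

Make one layer for each step. It has an item $(2^j,2^j)$ for each position $j\notin V$, and an item $(2^k+x,2^k+x')$ for each allowed pair $x,x'$ of patterns supported on $V$. Let $\mathrm{out}_0=2^k$. If $\mathrm{in}_\ell=2^k+y$ with $0\le y<2^k$, then exactly one item of the second kind is selected. Its $x$ agrees with $y$ on $V$, and the other selected items copy the remaining bits of $y$. Thus the possible values of $\mathrm{out}_\ell-2^k$ are exactly the allowed successors of $y$.\qed
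\end{proof}

Pad each layer with an item $(0,0)$, if needed, so that its size is odd. Number the items $1,\ldots,m$ layer by layer. The last item $i_\ell$ of layer $\ell$ then satisfies $i_\ell\equiv\ell\pmod 2$.

We keep two accounts, $0$ and $1$. The decision $o\in\{0,1\}$ on whether to select item $i$ adds a charge $c(i,o,q)$ to account $q$. For an item of layer $\ell$, the charge is $o\alpha_i$ if $q\equiv\ell\pmod 2$, and $-o\beta_i$ otherwise. In addition, we subtract $\mathrm{out}_0$ from $c(1,o,1)$ for both values of $o$. After item $i_\ell$, the balance of account $\ell\bmod 2$ is
\[
\lambda_\ell=\sum_{1\le h\le\ell,\ h\equiv\ell\ (\mathrm{mod}\ 2)}(\mathrm{in}_h-\mathrm{out}_{h-1}).
\]
So decisions $o_1,\ldots,o_m$ form a solution if and only if all $\lambda_\ell$ vanish, that is,
\begin{equation}\label{eq:zero}
\lambda_\ell\le 0\ \text{ for all }\ell\qquad\text{and}\qquad\sum_\ell\lambda_\ell\ge 0 .
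\end{equation}
This way of collecting many zero tests into one sum is the controlling counter idea of Czerwi\'nski and Orlikowski~\cite{CO}. Note that $\sum_\ell\lambda_\ell=\sum_iv(i,o_i)$, where $v(i,o)=\sum_{\ell:\,i_\ell\ge i}c(i,o,\ell\bmod 2)$.

We now define the jobs. Let $B$ be one more than the sum of all $|c(i,o,q)|$ and $|v(i,o)|$, and let $U=10mB$. Item $i$ gives a \emph{stage} of eight jobs, each with an integer \emph{tag}. Four are \emph{tokens}, with tags $1,2,4,8$. The other four are the \emph{carriers} $(i,o,q)$, with the following tags:
\[
\begin{array}{l|cccc}
(o,q)&(0,0)&(0,1)&(1,0)&(1,1)\\\hline
\text{tag}&29&20&27&22\\
\text{tokens that complete the tag to }32\ &\ \{1,2\}\ &\ \{4,8\}\ &\ \{1,4\}\ &\ \{2,8\}
\end{array}
\]
\begin{itemize}
\item A token has processing time $U\cdot\text{tag}$. Carrier $(i,o,q)$ has processing time $U\cdot\text{tag}+c(i,o,q)+z(i,q)$. Here $z(i,q)=2B$ if $q\equiv i\pmod 2$ and $z(i,q)=-2B$ otherwise, except that $z(1,1)=0$.
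\item All jobs of stage $i$ have due date $32Ui$ if $i$ ends a layer, and $32Ui+B$ otherwise.
\item A job of stage $i$ has weight $U(m-i+1)\cdot\text{tag}$. Carrier $(i,o,0)$ receives an additional $v(i,o)$.
\end{itemize}
All processing times and weights are positive. Let $W_0=U\sum_{i=1}^m64i$.

\begin{lemma}\label{lem:two}
Two identical machines can complete early jobs of total weight at least $W_0$ if and only if the Chained Subset Sum instance has a solution.
\end{lemma}
\begin{proof}
Consider a schedule with early weight at least $W_0$. The processing time of any job set differs from $U$ times its total tag by less than $(8m+1)B\le U-B$. So on each machine, the early jobs of stages $1,\ldots,i$ have total tag at most $32i$. Let $V_i\le 64i$ be their total tag on both machines. The early weight differs from $U\sum_iV_i$ by less than $B$, and therefore $V_i=64i$ for all $i$.

Each machine thus gets tag exactly $32$ from each stage. The tokens sum to $15$ and any two carriers exceed $32$, so each machine gets one carrier and the tokens listed for it. The token sets of two different carriers are disjoint only if the carriers have the same $o$. This defines a decision $o_i$ for each stage.

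Name the machines so that $(1,o_1,q)$ is on machine $q$. We claim that $(i,o_i,q)$ is on machine $q$ for all $i$. If this holds up to stage $i$, then the $z$-terms sum to $0$ on machine $i\bmod 2$, and to $-2B$ on the other machine. Swapping the carriers of stage $i+1$ would add $2B$ on machine $i\bmod 2$. Since any set of charges sums to more than $-B$, its load would exceed $32U(i+1)+B$. This is impossible, and the claim follows.

After stage $i$, the load of machine $i\bmod 2$ is therefore $32Ui$ plus the balance of account $i\bmod 2$. The load of the other machine is less than $32Ui$. All balances are less than $B$. So the due dates are met exactly when $\lambda_\ell\le 0$ for all $\ell$. The early weight is $W_0+\sum_\ell\lambda_\ell$, and hence~(\ref{eq:zero}) holds.

Conversely, given a solution, put carrier $(i,o_i,q)$ and its tokens on machine $q$, in order of stages. By the same calculation these jobs are early and have weight $W_0$.\qed
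\end{proof}

Starting from a formula $\psi$, we obtain in polynomial time an instance whose numbers are at most $2^k|\psi|^{O(1)}$. An algorithm as in Theorem~\ref{thm:two} would solve it in $2^{O(k)}|\psi|^{O(1)}$ time and $|\psi|^{O(1)}$ space, contrary to $(\ast)$. This completes the proof of Theorem~\ref{thm:two}.

\section{Summary and future work}

We have shown that threshold tests on one coordinate do not force a dynamic program to store its table. As a result, the weighted number of tardy jobs on a single machine can be minimized in pseudo-polynomial time and polynomial space, also with release dates and preemption. Under the Slice-wise Polynomial Space Conjecture this is impossible on two machines.

Three questions remain open. First, our running time depends on both $T$ and $W$, while the classical algorithms need only one of them. We do not know how to remove either dependence in polynomial space, even for Knapsack. Second, the total tardiness problem $1||\Sigma T_j$ is also solvable in pseudo-polynomial time, but its costs depend on completion times, and we do not know a table program for it. Third, our hidden polynomial factors are large. Optimal rational approximations and a sharper error analysis may reduce them considerably.

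\begin{thebibliography}{99}
\bibitem{BRS} R.~Beigel, N.~Reingold, D.~Spielman. PP is closed under intersection. \emph{J. Comput. Syst. Sci.} 50, 1995.
\bibitem{BGJJL} H.~L. Bodlaender, C.~Groenland, H.~Jacob, L.~Jaffke, P.~T. Lima. XNLP-completeness for parameterized problems on graphs with a linear structure. IPEC 2022.
\bibitem{BGNS} H.~L. Bodlaender, C.~Groenland, J.~Nederlof, C.~Swennenhuis. Parameterized problems complete for nondeterministic FPT time and logarithmic space. FOCS 2021.
\bibitem{Bri} K.~Bringmann. A near-linear pseudopolynomial time algorithm for Subset Sum. SODA 2017.
\bibitem{BHKS} K.~Bringmann, D.~Hermelin, T.~Koana, D.~Shabtay. Lawler-Moore speedups via additive combinatorics. arXiv:2604.13642, 2026.
\bibitem{CO} W.~Czerwi\'nski, \L.~Orlikowski. Reachability in vector addition systems is Ackermann-complete. FOCS 2021.
\bibitem{FW} N.~Fischer, L.~Wennmann. Minimizing tardy processing time on a single machine in near-linear time. arXiv:2402.13357, 2024.
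\bibitem{HH} K.~Heeger, D.~Hermelin. Minimizing the weighted number of tardy jobs is W[1]-hard. ESA 2024.
\bibitem{HKPS} D.~Hermelin, S.~Karhi, M.~Pinedo, D.~Shabtay. New algorithms for minimizing the weighted number of tardy jobs on a single machine. \emph{Ann. Oper. Res.} 298, 2021. arXiv:1709.05751.
\bibitem{HMS} D.~Hermelin, H.~Molter, D.~Shabtay. Minimizing the weighted number of tardy jobs via $(\max,+)$-convolutions. \emph{INFORMS J. Comput.}, 2024.
\bibitem{HS} D.~Hermelin, D.~Shabtay. Fast makespan minimization via short ILPs. arXiv:2602.06514, 2026.
\bibitem{Horn} W.~A. Horn. Some simple scheduling algorithms. \emph{Naval Res. Logist. Quart.} 21, 1974.
\bibitem{JSW} K.~Jansen, B.~Schumacher, C.~Wambsganz. Compressing the Lawler-Moore dynamic program for weighted tardy jobs. arXiv:2610.41821, 2026.
\bibitem{JVW} C.~Jin, N.~Vyas, R.~Williams. Fast low-space algorithms for Subset Sum. SODA 2021.
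\bibitem{Karp} R.~M. Karp. Reducibility among combinatorial problems. In \emph{Complexity of Computer Computations}, 1972.
\bibitem{Law} E.~L. Lawler. A dynamic programming algorithm for preemptive scheduling of a single machine to minimize the number of late jobs. \emph{Ann. Oper. Res.} 26, 1990.
\bibitem{LM} E.~L. Lawler, J.~M. Moore. A functional equation and its application to resource allocation and sequencing problems. \emph{Management Science} 16, 1969.
\bibitem{LN} D.~Lokshtanov, J.~Nederlof. Saving space by algebraization. STOC 2010.
\bibitem{MP} G.~Malod, N.~Portier. Characterizing Valiant's algebraic complexity classes. \emph{J. Complexity} 24, 2008.
\bibitem{MRT} P.~G. Martinsson, V.~Rokhlin, M.~Tygert. A fast algorithm for the inversion of general Toeplitz matrices. \emph{Comput. Math. Appl.} 50, 2005.
\bibitem{New} D.~J. Newman. Rational approximation to $|x|$. \emph{Michigan Math. J.} 11, 1964.
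\bibitem{PW} M.~Pilipczuk, M.~Wrochna. On space efficiency of algorithms working on structural decompositions of graphs. \emph{ACM Trans. Comput. Theory} 9, 2018.
\bibitem{Sahni} S.~Sahni. Algorithms for scheduling independent tasks. \emph{J. ACM} 23, 1976.
\bibitem{Sav} W.~J. Savitch. Relationships between nondeterministic and deterministic tape complexities. \emph{J. Comput. Syst. Sci.} 4, 1970.
\end{thebibliography}

\end{document}
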